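\documentclass[aps,prd,nofootinbib,fleqn,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Pss}{P_{c\bar{c}ss}}
\newcommand{\Pc}{P_{c\bar{c}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Kernel-independent bounds on double-strangeness hidden-charm pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the double-strangeness hidden-charm pentaquarks $\Pss$
that hold for whole classes of coupled-channel kernels, with no choice of
couplings, form factors, or cutoff. For every flavor SU(3) symmetric kernel
whose closed channels bind $\Pc(4440)$, the corresponding $S=-2$ channels have
a level below 4682.6~MeV, at least 8~MeV under the $\bar D_s^*\Xi_c'$
threshold. If the kernel is an $S$-wave one with heavy-quark spin symmetry and
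the decuplet does not bind, this level lies at 4675.6--4680.9~MeV for
$J^P=1/2^-$ and at 4675.6--4678.5~MeV for $3/2^-$. In the latter case a $5/2^-$
level must also exist below 4744.9~MeV. In the zero-range approximation we
include all $S$-wave hidden- and open-charm decay channels, with arbitrary
octet couplings and a decuplet amplitude of at most 0.8~fm. We prove that there
is then exactly one pole within 5~MeV of $(4677.25-i10.10)$~MeV. We also obtain
two inequalities among $\Pss$ masses that need no flavor symmetry, and
determine how much SU(3) breaking is required to remove the predicted levels.
\end{abstract}
\maketitle

\section{Introduction}

The hidden-charm pentaquarks found by the LHCb
Collaboration~\cite{LHCb15,LHCb19,LHCb21,LHCb23} lie close to thresholds of an
anticharmed meson and a charmed baryon, and are widely interpreted as
molecules. The decays $\Lambda_b^0\to J/\psi\,\Xi^-K^+$ and
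$\Xi_b^0\to J/\psi\,\Xi^-\pi^+$~\cite{CMS,LHCb25} now give access to their
partners with strangeness $S=-2$. Such $\Pss$ states have been predicted from
one-boson exchange~\cite{WCL}, unitarized vector-meson exchange~\cite{MMR,RSO},
and contact interactions~\cite{Peng,ChenWang}. Their femtoscopic signals have
also been studied~\cite{Lai}.

Clymton, Kim, and Mart~\cite{CKM} solved an off-shell problem with eleven
channels and found five states of negative parity and three of positive parity.
Their spectrum depends strongly on the cutoff. Lowering it by 10\% turns three
of the five negative-parity states into cusps, and raising it by 10\% moves one
of them by 70~MeV. The models also disagree with each other. The lowest state
built on the $\bar D_s^*\Xi_c'$ and $\bar D^*\Omega_c$ channels is placed at
4633~MeV in Ref.~\cite{MMR}, at 4675~MeV in Ref.~\cite{RSO}, and at 4704~MeV in
Ref.~\cite{CKM}.

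The work closest to ours is that of Peng \emph{et al.}~\cite{Peng}. They fixed
a regularized contact interaction from the $\Pc$ masses, computed the SU(3)
partners, and conjectured that these exist whatever the binding mechanism. Chen
and Wang~\cite{ChenWang} recently treated the same octet with a fitted contact
interaction and a model of flavor breaking. The spin partners of the $\Pc$
states were obtained with specific interactions in Refs.~\cite{Liu,XNO}. To our
knowledge, all existing molecular $\Pss$ predictions rest on a particular form
of the kernel.

In the present work, we replace the choice of a kernel by inequalities that
hold for every kernel with the stated symmetries. Table~\ref{tab:1} summarizes
the results. They establish the conjecture of Ref.~\cite{Peng} for the $S=-2$
partner of $\Pc(4440)$ at the level of the closed channels, and confine its
mass to a few MeV. This state is absent from the spectrum of Ref.~\cite{CKM}.
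The tools are classical: closed-channel projection~\cite{Feshbach}, the
variational principle, long used for hadron mass inequalities~\cite{NL}, and an
estimate modeled on the Schwarz--Pick lemma. The results are conditional on the
symmetries and are not theorems of QCD. Every number follows from closed
formulas, and no scattering equation is solved numerically.

\begin{table}[htbp]
\caption{\label{tab:1}Bounds on $\Pss$ states in MeV, for the central LHCb
values. In scenario A (B), $\Pc(4440)$ has $J=1/2$ ($3/2$) and $\Pc(4457)$ has
the other spin. The hypotheses (F), (S), (D), and (Z) are stated in
Sec.~\ref{sec:2}.}
\begin{ruledtabular}
\begin{tabular}{llll}
State & $J^P$ & Result & Hypotheses\\ \hline
Partner of $\Pc(4440)$ & either & $M\le4682.6$ & (F)\\
 & $1/2^-$ (A) & $4675.6\le M\le4680.9$ & (F), (S), (D)\\
 & $3/2^-$ (B) & $4675.6\le M\le4678.5$ & (F), (S), (D)\\
 & either & $|M-i\Gamma/2-(4677.25-i10.10)|<5$ & (Z)\\
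Partner of $\Pc(4457)$ & either & $M\ge4688.6$, if bound & (F), (D)\\
$\bar D_s^*\Xi_c^*$--$\bar D^*\Omega_c^*$ & $5/2^-$ (B) & $M\le4744.9$ & (F), (S)\\
 & $1/2^-$ (A) & $M\le4747.2$ & (F), (S), Eq.~\eqref{eq:extra}\\
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:2} sets up the coupled-channel problem and derives the
inequalities. Section~\ref{sec:3} evaluates them, compares them with earlier
predictions, and examines the uncertainties. Section~\ref{sec:4} concludes.

\section{Coupled-channel formalism\label{sec:2}}

We use the nonrelativistic form of the coupled-channel equations, with the
Hamiltonian
\begin{align}
H=m+\frac{\bm p^2}{2\mu}+V .
\end{align}
Here $m$ is the diagonal matrix of the physical thresholds in
Table~\ref{tab:2}, and channels related by a symmetry are given the same
reduced mass. The kernel $V$ is self-adjoint and energy independent, and may be
nonlocal. We require only that $H$ is bounded below and that its continuum
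starts at the lowest threshold. The two symmetry hypotheses are used
separately:
\begin{itemize}
\item[(F)] $V$ is invariant under flavor SU(3). Its spin dependence and partial
waves are unrestricted.
\item[(S)] $V$ acts in the $S$ wave and does not depend on the spins of $c$ and
$\bar c$. Its flavor dependence is unrestricted.
\end{itemize}
We take $I=1/2$ throughout, mark $S=-2$ quantities by a prime, and write
$O[f]=\langle f|O|f\rangle$.

\begin{table}[htbp]
\caption{\label{tab:2}Isospin-averaged thresholds in MeV~\cite{PDG}. The last
column gives the upper bounds obtained from Eq.~\eqref{eq:sigmabound}.}
\begin{ruledtabular}
\begin{tabular}{lclcc}
$S=0$ & $m_j$ & $S=-2$ & $m_j'$ & $\sigma_j$\\ \hline
$\eta_cN$ & 3923.0 & $\eta_c\Xi$ & 4302.4 & 0.17\\
$J/\psi N$ & 4035.8 & $J/\psi\,\Xi$ & 4415.2 & 0.23\\
$\bar D\Lambda_c$ & 4153.7 & $\bar D_s\Xi_c$ & 4437.4 & 0.10\\
$\bar D^*\Lambda_c$ & 4295.0 & $\bar D_s^*\Xi_c$ & 4581.3 & 0.24\\
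$\bar D\Sigma_c$ & 4320.8 & $\bar D_s\Xi_c'$, $\bar D\Omega_c$ & 4546.8, 4562.5 & 0.07\\
$\bar D\Sigma_c^*$ & 4385.4 & $\bar D_s\Xi_c^*$, $\bar D\Omega_c^*$ & 4614.0, 4633.2 & 0.18\\
$\bar D^*\Sigma_c$ & 4462.1 & $\bar D_s^*\Xi_c'$, $\bar D^*\Omega_c$ & 4690.7, 4703.8 & closed\\
$\bar D^*\Sigma_c^*$ & 4526.7 & $\bar D_s^*\Xi_c^*$, $\bar D^*\Omega_c^*$ & 4757.8, 4774.5 & closed\\
\end{tabular}
\end{ruledtabular}
\end{table}

Every $S=0$ channel in Table~\ref{tab:2} is a pure octet, as are the $S=-2$
channels in the first four rows. In each remaining row, call the two $S=-2$
channels $|1\rangle$ and $|2\rangle$. They combine into (see, e.g.,
Ref.~\cite{ChenWang})
\begin{align}
|8\rangle=\sqrt{\tfrac13}\,|1\rangle-\sqrt{\tfrac23}\,|2\rangle,\qquad
|10\rangle=\sqrt{\tfrac23}\,|1\rangle+\sqrt{\tfrac13}\,|2\rangle .
\end{align}
In this basis a quantity $\mathrm{diag}(x_1,x_2)$ has the diagonal and
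off-diagonal elements
\begin{align}
x_8=\frac{x_1+2x_2}{3},\qquad x_{10}=\frac{2x_1+x_2}{3},\qquad
x_\times=\frac{\sqrt2}{3}(x_1-x_2).
\label{eq:rot}
\end{align}

By a \emph{level} we mean an eigenvalue, below threshold, of $H$ restricted to
the closed channels~\cite{Feshbach}. The last two rows of Table~\ref{tab:2}
form the vector--sextet sector, which is closed both at $\Pc(4440)$ and just
below 4690.7~MeV. Let $E_J$ and $E_J'$ be the bottoms of the spectra in this
sector. Identifying levels with masses neglects the shifts caused by open
channels, to which we return at the end of this section.

\emph{Flavor inequalities.} Under (F), the vector--sextet Hamiltonian for
$S=-2$ is
\begin{align}
H'=\begin{pmatrix}H+\Sigma & C\\ C& H_{10}\end{pmatrix},\qquad
\Sigma=\mathrm{diag}(237.33,\,242.23)~\text{MeV},\qquad
C^2=\mathrm{diag}(38.14,\,61.98)~\text{MeV}^2 .
\end{align}
Here $H$ is the $S=0$ Hamiltonian, $\Sigma=m_8'-m$, and $C=m'_\times$. The two
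entries refer to baryon spin $1/2$ and $3/2$. Let $\psi$ be the normalized
ground state of $H$, and $P^*$ its probability of containing a spin-$3/2$
baryon. The trial state $(\psi,0)$ gives
\begin{align}
E_J'\le E_J+\Sigma[\psi]=E_J+(237.33+4.90\,P^*)~\text{MeV}.
\label{eq:upper}
\end{align}
If the right-hand side is below threshold, a level exists, whatever the
decuplet interaction. Using the physical reduced masses in the strange channels
would only lower the kinetic energy, as noted for heavy flavors in
Ref.~\cite{Peng}, so Eq.~\eqref{eq:upper} would still hold.

A lower bound needs one more hypothesis:
\begin{itemize}
\item[(D)] The decuplet block does not bind by itself, i.e.,
$H_{10}\ge m_{10}$, where $m_{10}=4695.07$~MeV is its lowest threshold.
\end{itemize}
This holds, for example, for any nonattractive decuplet kernel. For
$\mathcal E<m_{10}$, completing the square in $g$ gives
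\begin{align}
(H'-\mathcal E)[f,g]\ge(H+\Sigma-\mathcal E)[f]+2\re\langle g|C|f\rangle
+(m_{10}-\mathcal E)\|g\|^2
\ge\Big(H+\Sigma-\frac{C^2}{m_{10}-\mathcal E}-\mathcal E\Big)[f].
\end{align}
Therefore
\begin{align}
E_J'\ge\mathcal E\qquad\text{whenever}\qquad
E_J+\min_\alpha\Big(\Sigma_\alpha-\frac{C_\alpha^2}{m_{10}-\mathcal E}\Big)
\ge\mathcal E ,
\label{eq:lower}
\end{align}
where $\alpha$ runs over the two baryon spins.

\emph{Spin inequalities.} Now assume (S) alone, for either strangeness. In the
sextet channels $V=V_{1/2}\Pi_{1/2}+V_{3/2}\Pi_{3/2}$, where $\Pi_j$ projects
on total light-quark spin $j$~\cite{Liu,XNO}. The $V_j$ are arbitrary operators
in radial and flavor space. Let $K$ be the total spin of everything except the
charm quark, so that $J=K\pm1/2$.

We have $\Pi_{3/2}=\frac23(1+\bm s_q\cdot\bm s_d)$, where $\bm s_q$ is the
light spin in the meson and $\bm s_d$ is the diquark spin. Inside a vector
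meson $\bm s_q$ acts as half the meson spin, so $\Pi_{3/2}$ reduces to
$K(K+1)/6$ with $K=0,1,2$. If all baryons are given their spin-$1/2$ masses,
the vector--sextet Hamiltonian thus splits into
\begin{align}
h_K=m+\frac{\bm p^2}{2\mu}+V_{1/2}+\frac{K(K+1)}{6}(V_{3/2}-V_{1/2}),
\qquad 3h_1=2h_0+h_2 .
\label{eq:hK}
\end{align}

The baryon hyperfine splitting adds the term $\Delta\,\Pi^*$, where
$\Pi^*=\frac23(1+\bm s_c\cdot\bm s_d)$ projects on baryon spin $3/2$. For $S=0$
we have $\Delta=64.6$~MeV. For $S=-2$, $\Delta$ is a flavor matrix with
eigenvalues $\Delta_-=67.1$~MeV and $\Delta_+=70.7$~MeV. Within a given $K$,
$\bm s_d$ acts as $\bm K/2$, which fixes the diagonal elements of $\Pi^*$.
Since $\Pi^*$ has rank one in spin space for each $J$, a choice of phases gives
\begin{align}
H_{1/2}[f_0,f_1]&=h_0[f_0]+h_1[f_1]
 +\Delta\big[\sqrt{2/3}\,f_0+\sqrt{1/3}\,f_1\big],\label{eq:H12}\\
H_{3/2}[f_1,f_2]&=h_1[f_1]+h_2[f_2]
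 +\Delta\big[\sqrt{5/6}\,f_1+\sqrt{1/6}\,f_2\big],\label{eq:H32}\\
H_{5/2}[f_2]&=h_2[f_2]+\Delta[f_2].\label{eq:H52}
\end{align}

Let $\epsilon_K$ be the bottom of the spectrum of $h_K$. For any normalized
$f$, the choice $(f_0,f_1)=(\sqrt{1/3}\,f,-\sqrt{2/3}\,f)$ removes the last
term of Eq.~\eqref{eq:H12}. With Eq.~\eqref{eq:hK} it gives
$6E_{1/2}\le7h_1[f]-h_2[f]$, and hence
\begin{align}
7\epsilon_1\ge6E_{1/2}+\epsilon_2 .
\label{eq:eps1}
\end{align}
Put $d=E_{1/2}-E_{3/2}$ and $X=\epsilon_2-E_{3/2}$.
Equations~\eqref{eq:H32} and \eqref{eq:eps1} imply
\begin{align}
H_{3/2}-E_{3/2}\ge N(X)\equiv
\begin{pmatrix}\frac{6d+X}{7}+\frac56\Delta_- & \frac{\sqrt5}{6}\Delta_-\\[2pt]
\frac{\sqrt5}{6}\Delta_- & X+\frac16\Delta_-\end{pmatrix},\qquad
7\det N=X^2+6(d+\Delta_-)X+d\Delta_- .
\end{align}
The matrix $N(X)$ is positive definite for large $X$, and so for all $X$ above
the larger root $X_+$ of its determinant. The spectrum of $H_{3/2}-E_{3/2}$
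starts at zero, which forces $X\le X_+$. Equation~\eqref{eq:H52} then yields
\begin{align}
E_{5/2}\le E_{3/2}+\Delta_++X_+,\qquad
X_+=\sqrt{9(d+\Delta_-)^2-d\Delta_-}-3(d+\Delta_-).
\label{eq:52}
\end{align}
This holds for either strangeness, with $\Delta_\pm=\Delta$ for $S=0$. Note
that $X_+<0$ when $d>0$.

The same forms bound $P^*$ for $S=0$. Of the two values of $K$ allowed for a
given $J$, take the one with the smaller $\epsilon_K$, and let $w$ be its
diagonal element of $\Pi^*$. The ground state gives
$E_J\ge\epsilon_K+\Delta P^*$, while trial states of pure $K$ give
$E_J\le\epsilon_K+\Delta w$. Hence $P^*\le w$. If $d>0$, then
$\epsilon_2<E_{3/2}<E_{1/2}$, and Eq.~\eqref{eq:eps1} shows that
$\epsilon_2<\epsilon_1$. We conclude that
\begin{align}
P^*\le\tfrac23\quad(J=1/2),\qquad P^*\le\tfrac16\quad(J=3/2,\ d>0).
\label{eq:Pstar}
\end{align}

A $J=1/2$ analogue of Eq.~\eqref{eq:52} holds for $S=0$ under the additional
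operator inequality
\begin{align}
0\le V_{3/2}-V_{1/2}\le\tfrac92\Delta\simeq290~\text{MeV}.
\label{eq:extra}
\end{align}
Put $v=h_1-h_0$ and $h_*=h_0+v/3$, so that $h_*+\Delta$ is the Hamiltonian of
the $J=1/2$ channel $\bar D^*\Sigma_c^*$. In terms of
$f=\sqrt{1/3}f_0-\sqrt{2/3}f_1$ and $g=\sqrt{2/3}f_0+\sqrt{1/3}f_1$,
\begin{align}
H_{1/2}=h_*[f]+h_*[g]+\tfrac13v[f-\sqrt2\,g]+\big(\Delta-\tfrac23v\big)[g].
\end{align}
The last two terms are nonnegative by Eq.~\eqref{eq:extra}. The bottom of the
spectrum of $h_*+\Delta$ therefore satisfies
\begin{align}
E^*_{1/2}\le E_{1/2}+\Delta .
\label{eq:12star}
\end{align}

To reach the lower $S=-2$ states, we add $\bar D_s^*\Xi_c$ and the
pseudoscalar--sextet channels, all of which have $K=1$. This leaves $h_0$ and
$h_2$ unchanged and enlarges $h_1$ to an operator $\tilde h_1$. It acts on
states $F$ with vector--sextet component $f_1$ and pseudoscalar--sextet
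component $f_P$. Equations~\eqref{eq:H12} and \eqref{eq:H32} hold with
$\tilde h_1[F]$ in place of $h_1[f_1]$, and with an extra term $\Delta[f_P]$
for $J=3/2$. Let $L_J$ be the bottoms of these enlarged spectra. We show that
\begin{align}
0\le L_{3/2}-L_{1/2}\le\Delta_+\qquad\text{if}\quad
E'_{1/2}>L_{1/2}+\tfrac23\Delta_+\quad\text{and}\quad
E'_{5/2}>L_{3/2}+\tfrac{10}{9}\Delta_+ .
\label{eq:doublet}
\end{align}
Let $\tilde\epsilon_1$ be the bottom of the spectrum of $\tilde h_1$. We have
$L_{1/2}\ge\min(\epsilon_0,\tilde\epsilon_1)$ and
$\epsilon_0\ge E'_{1/2}-\frac23\Delta_+>L_{1/2}$. Hence
$\tilde\epsilon_1\le L_{1/2}$, and
$L_{3/2}\le\tilde\epsilon_1+\Delta_+$ gives the upper bound. For the lower
bound we use $h_2\ge E'_{5/2}-\Delta_+$ and the identity
\begin{align}
\tfrac19\Delta[f_2]+\Delta\big[\sqrt{5/6}\,f_1+\sqrt{1/6}\,f_2\big]
=\tfrac13\Delta[f_1]+\Delta\big[\sqrt{1/2}\,f_1+\sqrt{5/18}\,f_2\big].
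\end{align}
Since $\tilde h_1[F]+\frac13\Delta[f_1]$ is the $J=1/2$ form at $f_0=0$, the
$J=3/2$ form is at least
$L_{1/2}\|F\|^2+(E'_{5/2}-\frac{10}{9}\Delta_+)\|f_2\|^2$. Its infimum can
equal $L_{3/2}$ only if $L_{1/2}\le L_{3/2}$.

\emph{Open channels and poles.} We now treat the open channels to all orders,
at the price of the zero-range approximation. For fixed $J$ we keep the
$S$-wave channels in the first seven rows of Table~\ref{tab:2}. The amplitude
at complex energy $z$ is
\begin{align}
t=(1-\cA\kappa)^{-1}\cA,\qquad
\kappa_i=\sqrt{m_i-z}\ \ \text{(closed)},\qquad
\kappa_j=-ik_j=-i\sqrt{z-m_j}\ \ \text{(open)},
\end{align}
with principal square roots. The scattering-length matrix $\cA$ absorbs the
factors $\sqrt{2\mu}$ and the more distant closed channels. Our hypothesis is
as follows.
\begin{itemize}
\item[(Z)] $\cA=\cA_8\oplus\cA_{10}$ is real, symmetric, and constant, with the
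same $\cA_8$ for $S=0$ and $S=-2$. The $S=0$ amplitude has a pole at
$z_0=(4440.3-i10.3)$~MeV. In the disk $\mathcal D$ defined in
Sec.~\ref{sec:3}, $t_{10}=(1-\cA_{10}\kappa_{10}')^{-1}\cA_{10}$ is regular and
$\|t_{10}\|\le\tau=0.2~\text{MeV}^{-1/2}$.
\end{itemize}
For $\mu=1.1$~GeV, $\tau$ corresponds to 0.84~fm. No element of $\cA_8$ is
assumed to be small.

Eliminating the decuplet block shows that the $S=-2$ poles in $\mathcal D$ are
the zeros of $\det[1-\cA_8(\kappa_8'+Y)]$, where
$Y=\kappa_\times t_{10}\kappa_\times$. The diagonal matrix $\kappa_\times$ has
two nonzero entries, for the closed pair ($c$) and for the one open sextet pair
($s$) that has an $S$ wave.

Write the $S=0$ matrix at the pole as
$\kappa=\mathrm{diag}(\kappa_0,-ik_j)$, and write
$\kappa_8'=\mathrm{diag}(\kappa_c'(z),-ik_j'(z))$. We connect the two problems
by
\begin{align}
\cM_\lambda(z)=\mathrm{diag}\big(\kappa_c'(z),-ik_j^\lambda\big)+\lambda Y,
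\qquad k_j^\lambda=(1-\lambda)k_j+\lambda k_j'(z),\qquad 0\le\lambda\le1 .
\end{align}
Suppose that, throughout $\mathcal D$ and for all $\lambda$,
\begin{align}
\sigma_j\equiv\frac{|k_j'-k_j|}{\sqrt{\re k_j\,\re k_j'}}\le\sigma,\qquad
\tau|\kappa_{\times c}|^2\le a,\qquad
\frac{\tau|\kappa_{\times s}|^2}{\re k_s^\lambda}\le b<1 .
\label{eq:consts}
\end{align}
Since $\re k_j^\lambda\ge\lambda\,\re k_j'$, the first bound also holds with
$k_j^\lambda$ in place of $k_j'$.

The pole at $z_0$ provides a vector $u\ne0$ with $u=\cA_8\kappa u$. A zero of
$\det(1-\cA_8\cM_\lambda)$ provides $u'\ne0$ with $u'=\cA_8\cM_\lambda u'$. The
matrix $\cA_8$ is real and symmetric, and $\cM_\lambda$ is symmetric. It
follows that
\begin{align}
\im(u^\dagger\kappa u)=0,\qquad \im(u'^\dagger\cM_\lambda u')=0,\qquad
u'^T(\cM_\lambda-\kappa)u=0 .
\label{eq:three}
\end{align}
For example, $(\kappa u)^\dagger u=(\kappa u)^\dagger\cA_8(\kappa u)$ is real,
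and $(\cM_\lambda u')^Tu=(\cA_8\cM_\lambda u')^T\kappa u=u'^T\kappa u$. The
unknown couplings have dropped out of Eq.~\eqref{eq:three}.

Put $y=\im\kappa_0$ and $n=\sum_j\re k_j^\lambda\,|u_j'|^2$. The first two
relations give
\begin{align}
\sum_j\re k_j\,|u_j|^2=y|u_c|^2,\qquad
n\le(\im\kappa_c'+a)|u_c'|^2+b\,n .
\end{align}
Thus neither $u_c$ nor $u_c'$ vanishes, and we normalize both to one. The third
relation becomes
$\kappa_c'-\kappa_0=i\sum_j(k_j^\lambda-k_j)u_j'u_j-\lambda u'^TYu$. By the
Cauchy--Schwarz inequality, every zero in $\mathcal D$ obeys
\begin{align}
R\equiv|\kappa_c'(z)-\kappa_0|\le\sigma\sqrt{y\,n}+\sqrt{(a+by)(a+bn)},\qquad
n\le\frac{y+R+a}{1-b}.
\label{eq:pick}
\end{align}

Assume that Eq.~\eqref{eq:pick} is violated on the whole boundary of
$\mathcal D$. Then no zero lies on the boundary for any $\lambda$, and by the
argument principle the number of zeros inside does not depend on $\lambda$. At
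$\lambda=0$ the determinant is an affine function of $\kappa_c'$ that vanishes
at $\kappa_0$. It does not vanish on the boundary, so it is a nonzero multiple
of $\kappa_c'(z)-\kappa_0$. The $S=-2$ amplitude therefore has as many poles in
$\mathcal D$ as $\kappa_c'(z)-\kappa_0$ has zeros there.

\section{Results and discussions\label{sec:3}}

We use the central LHCb values~\cite{LHCb19}, $M=4440.3$~MeV and
$\Gamma=20.6$~MeV for $\Pc(4440)$, and $M=4457.3$~MeV for $\Pc(4457)$. We
identify the two masses with the lowest vector--sextet levels of spin $1/2$ and
$3/2$. Their order is still unsettled~\cite{WDGW}, so we consider both
scenarios: $d=-17.0$~MeV in A and $d=+17.0$~MeV in B.

\subsection{Negative parity}

Equation~\eqref{eq:upper} with $P^*\le1$ places the partner of $\Pc(4440)$
below 4682.6~MeV. This is 8.1~MeV under the $\bar D_s^*\Xi_c'$ threshold, so the
level exists for every kernel obeying (F), tensor forces included. Under (S),
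Eq.~\eqref{eq:Pstar} lowers the bound further. For $\mathcal E=4675.6$~MeV, the
minimum in Eq.~\eqref{eq:lower} is 235.37~MeV, and the condition there is met.
We obtain
\begin{align}
4675.6\le E'_{1/2}/\text{MeV}\le4680.9\quad\text{(A)},\qquad
4675.6\le E'_{3/2}/\text{MeV}\le4678.5\quad\text{(B)}.
\label{eq:window}
\end{align}
For the partner of $\Pc(4457)$ we take $\mathcal E=4688.6$~MeV, where the
minimum is 231.44~MeV. This partner is thus bound by at most 2.1~MeV. The
inequalities do not decide whether it is bound at all.

In scenario B, Eq.~\eqref{eq:52} gives $X_+=-2.25$~MeV and a nonstrange
$5/2^-$ level below 4502.65~MeV. Equation~\eqref{eq:upper} with $P^*=1$ then
gives
\begin{align}
E'_{5/2}\le4744.9~\text{MeV}\quad\text{(B)},
\end{align}
which is 12.9~MeV under the $\bar D_s^*\Xi_c^*$ threshold. In scenario A,
$X_+=3.80$~MeV. The nonstrange $5/2^-$ level is then guaranteed a binding of
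only 1.0~MeV, too little to guarantee its partner. If Eq.~\eqref{eq:extra}
holds, however, Eqs.~\eqref{eq:12star} and \eqref{eq:upper} give a $1/2^-$
level of the $\bar D_s^*\Xi_c^*$--$\bar D^*\Omega_c^*$ channels below
4747.2~MeV.

We turn to the complex pole, with all energies in MeV. We have
$\kappa_0=\sqrt{21.8+i10.3}=4.791+i1.075$. The closed pair satisfies
$\kappa_2^2-\kappa_1^2=\delta=13.1$, and
$\kappa_c'=(\kappa_1+2\kappa_2)/3$. With $r=\sqrt{\kappa_0^2-\delta/3}$, the
equation $\kappa_c'=\kappa_0$ is solved by
\begin{align}
\hat\kappa_1=2r-\kappa_0=3.890+i1.298,\quad
\hat\kappa_2=2\kappa_0-r=5.242+i0.963,\quad
\hat z=4690.7-\hat\kappa_1^2=4677.25-i10.10 .
\label{eq:zhat}
\end{align}
Let $\mathcal D$ be the disk $|z-\hat z|\le5$. In it,
$\kappa_i=\hat\kappa_i\sqrt{1+\zeta_i}$ with
$\zeta_i=(\hat z-z)/\hat\kappa_i^2$, so that $|\zeta_1|\le0.298$ and
$|\zeta_2|\le0.177$. The binomial series gives
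\begin{align}
\big|\sqrt{1+\zeta}-1\big|\le1-\sqrt{1-|\zeta|},\qquad
\big|\sqrt{1+\zeta}-1-\zeta/2\big|\le1-|\zeta|/2-\sqrt{1-|\zeta|}.
\label{eq:binom}
\end{align}
On the boundary, the part of $\kappa_c'-\kappa_0$ linear in $z-\hat z$ has
modulus $5\,|1/(6\hat\kappa_1)+1/(3\hat\kappa_2)|=0.5147$. The remainder is
below $0.034$. By Rouch\'e's theorem $\kappa_c'-\kappa_0$ has exactly one zero
in $\mathcal D$, and on the boundary
\begin{align}
0.48<R<0.55 .
\label{eq:Rrange}
\end{align}

It remains to find the constants in Eq.~\eqref{eq:consts}. Put
$x_j=4440.3-m_j$ and $x_j'=4672.2-m_j'$. Since
$\re\sqrt Q\ge\sqrt{\re Q}$ for $\re Q>0$, each physical open channel satisfies
\begin{align}
\sigma_j\le\frac{|\hat z-z_0-m_j'+m_j|+5}
{\big(\sqrt{x_j}+\sqrt{x_j'}\big)(x_jx_j')^{1/4}} .
\label{eq:sigmabound}
\end{align}
For a sextet pair, the triangle inequality and the concavity of the square root
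bound the octet value by the larger of the two. Table~\ref{tab:2} shows that we
may take $\sigma=0.24$.

The first inequality in Eq.~\eqref{eq:binom} gives
$|\kappa_1+\kappa_2|\ge8.24$. Hence
$|\kappa_{\times c}|^2=2\delta^2/(9|\kappa_1+\kappa_2|^2)\le0.562$, and we may
take $a=0.113$. For the open pair the worse case is $J=3/2$. There the
splitting is $19.2$, $|k_1'+k_2'|\ge13.87$, and $\re k_s^\lambda\ge6.70$, so we
may take $b=0.013$.

With $R<0.55$ we find $n<1.77$. The right-hand side of Eq.~\eqref{eq:pick} is
then less than $0.332+0.132=0.464$, in contradiction with
Eq.~\eqref{eq:Rrange}. For either spin and every $\cA$ allowed by (Z), there is
therefore exactly one pole with
\begin{align}
\big|M-i\Gamma/2-(4677.25-i10.10)~\text{MeV}\big|<5~\text{MeV}.
\label{eq:pole}
\end{align}
It lies on the sheet adjacent to the physical region, and its width is between
10 and 31~MeV. Equations~\eqref{eq:window} and \eqref{eq:pole} come from
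complementary approximations. The first allows any range but omits the open
channels, whereas the second keeps the open channels at zero range. They select
the same mass.

\begin{table}[htbp]
\caption{\label{tab:3}Vector--sextet $\Pss$ masses in MeV. The values of
Refs.~\cite{MMR,RSO} are quoted from the comparison in Ref.~\cite{CKM}.}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Lowest $1/2^-$ or $3/2^-$ state & $5/2^-$ state\\ \hline
Ref.~\cite{CKM}, cutoff $-10\%$, central, $+10\%$ & cusp, 4703.7, 4633.2 &
 cusp, 4756.5, 4750.1\\
Ref.~\cite{MMR} & 4633 (both spins) & ---\\
Ref.~\cite{RSO} & 4675 (both spins) & 4743\\
Present work, all admissible kernels & 4675.6--4680.9 (one spin) &
 $\le4744.9$ (B)\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:3} compares these results with earlier ones. The masses of
Ref.~\cite{RSO} are close to our bounds, but their spin degeneracy is excluded
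within our class: the two spins must be at least 7.7~MeV apart. The central
spectrum of Ref.~\cite{CKM} has no negative-parity state between 4542 and
4703~MeV. This is not a contradiction. That kernel uses the physical masses of
the exchanged mesons and mass-dependent cutoffs, so it obeys neither (F) nor
(Z).

Equation~\eqref{eq:doublet} does not require (F), and so applies to that model
up to its $D$ waves, open channels, and relativistic corrections. It identifies
$\Pss(4504)$ and $\Pss(4541)$ as the expected $K=1$ pair, with a splitting
between 0 and 70.7~MeV. The splittings in Ref.~\cite{CKM} are 37.2~MeV at the
central cutoff and 39.3~MeV at the lower one. At the higher cutoff the listed
masses are 4466.0~MeV for $1/2^-$ and 4323.77~MeV for $3/2^-$, which violates
the inequality. The second entry has a nonzero width although it lies below
every threshold included there, so it is probably a misprint.
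Equation~\eqref{eq:doublet} puts it between 4466 and 4537~MeV.

We cannot fix the absolute position of this pair from the $\Pc$ data. The
channel $\bar D^*\Lambda_c$ is open at $\Pc(4312)$, while its partner
$\bar D_s^*\Xi_c$ is closed below 4581~MeV, and the comparison of the two
sectors fails. We also obtain no bound on $\Pss(4437)$.

\subsection{Positive parity}

Equations~\eqref{eq:upper} and \eqref{eq:lower} hold for every $J^P$. Suppose
that the nonstrange vector--sextet sector has no level of a given positive
parity, so that $E_J=4462.1$~MeV. For $\mathcal E=4690.5$~MeV the minimum in
Eq.~\eqref{eq:lower} exceeds 228.6~MeV, and the condition is met. Under (F) and
(D), no corresponding $\Pss$ level is then bound by more than 0.2~MeV. This
agrees with Ref.~\cite{CKM}, where the positive-parity states appear above
their thresholds. Our method says nothing about the positions of those three
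broad poles.

\subsection{Uncertainties of the input and of flavor symmetry}

The bounds carry no cutoff uncertainty, because a change of regulator that
preserves the hypotheses and the $\Pc$ input leaves them unchanged. The
experimental error of the $\Pc(4440)$ mass, $^{+4.3}_{-4.9}$~MeV, shifts
Eq.~\eqref{eq:upper} by the same amount. At its upper end the two upper bounds
are at most 4686.9~MeV and, in scenario B, 4751.5~MeV. Both remain below
threshold. Equation~\eqref{eq:pole} is proved for the central Breit--Wigner
parameters taken as the pole position. It does not include their errors or
$D$-wave decays.

The main uncertainty is SU(3) breaking in the kernel. If an arbitrary breaking
term $W$ is added for $S=-2$, the same trial state gives
\begin{align}
E_J'\le E_J+\Sigma[\psi]+W[\psi,0].
\end{align}
A single matrix element thus controls the existence of each level. To remove
the partner of $\Pc(4440)$, it must be repulsive and exceed 8.1~MeV. Under (S)
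this becomes 9.8~MeV in scenario A and 12.2~MeV in scenario B. To remove the
$5/2^-$ level in scenario B, it must exceed 12.9~MeV. If $W\ge-W_0$, the lower
bounds decrease by at most $W_0$.

Breaking of this size is not excluded. Reference~\cite{ChenWang}, for instance,
suppresses strange-meson exchange by a factor of about 0.6. As an estimate,
changing $\re\kappa_0$ by $\pm20\%$ in Eq.~\eqref{eq:zhat} moves $\re\hat z$
between 4667 and 4685~MeV. The narrow windows should therefore be read as the
full freedom left by the kernel once the symmetries are imposed, and not as
total theoretical errors. Equations~\eqref{eq:52} and \eqref{eq:doublet} hold
for any flavor breaking.

\section{Summary and conclusion\label{sec:4}}

We have derived bounds on double-strangeness hidden-charm pentaquarks that do
not depend on the form of the coupled-channel kernel. Flavor symmetry of the
kernel and the binding of $\Pc(4440)$ imply a $\Pss$ level below the
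$\bar D_s^*\Xi_c'$ threshold. With heavy-quark spin symmetry and an unbound
decuplet, it lies in a window 5.3~MeV wide for $J=1/2$ and 2.9~MeV wide for
$J=3/2$. In the second case a $5/2^-$ level below 4744.9~MeV must accompany it.
In the zero-range theory, unitarity confines the corresponding pole to within
5~MeV of $(4677.25-i10.10)$~MeV for arbitrary octet couplings to the decay
channels.

These results cover fewer states than Ref.~\cite{CKM}, but they hold for every
kernel in the stated classes, and they include a state missing from that
spectrum. They single out a resonance near 4677~MeV, with a width of about
20~MeV, as a target for $J/\psi\,\Xi$ searches. A mass well outside the bounds
would show that one of the hypotheses fails, most plausibly the flavor symmetry
of the interaction, and could not be accommodated by retuning a cutoff.

\end{document}
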